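# On the Twist and Rectilinear Shear of Compressible Elastic Slabs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the deformations of a compressible isotropic slab which map every plane parallel to its faces affinely onto a parallel plane. First we settle a problem posed by Destrade and Saccomandi. The non-symmetric twists of Rajagopal and Wineman exist in no compressible material with a non-zero shear response when gravity is absent or normal to the slab, but they do exist, in materials which we characterize, when the slab is inclined. Next we find all the analytic strain energies for which the whole class of deformations reduces the balance equations to ordinary differential equations. There are three families without gravity, two under normal gravity, and one, that of Hadamard, under oblique gravity. Finally we integrate the equations of a heavy twisted Hadamard slab and find the sharp condition on its moduli under which every angle of twist is attained.

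## 1. Introduction

This note grows out of the question with which Destrade and Saccomandi (2010) close their study of rectilinear shear. We first recall its background.

Ericksen (1955) showed that the only deformations which surface tractions can maintain in all compressible isotropic hyperelastic solids are homogeneous. An inhomogeneous solution must therefore depend on the material, and Currie and Hayes (1981) urged that such solutions be sought. Rajagopal and Wineman (1985) found a remarkable set of them. Besides the classical torsion, an incompressible slab twisted between two plates has infinitely many non-symmetric equilibria, whose centres of rotation lie on a curve. When the plates turn through different angles, their solutions hold for Mooney–Rivlin materials. Further pseudo-plane deformations of neo-Hookean solids were given by Saccomandi (2005). For compressible solids, the closest results concern torsion about a straight axis (Carroll and Horgan, 1990; Polignone and Horgan, 1991; Kirkinis and Ogden, 2002).

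To be specific, let $(X,Z)$ and $(x,z)$ be the reference and current positions, with $X,x\in\mathbb R^2$, and consider

$$
x=A(Z)X+b(Z),\qquad z=h(Z), \tag{1}
$$

where $A$ is a $2\times2$ matrix, $\det A>0$ and $h'>0$. Destrade and Saccomandi took $A$ constant. They showed that the balance equations then become ordinary differential equations for every compressible isotropic material, and they solved these under gravity by successive approximations. They asked whether some class of compressible materials supports (1) when $A$ is the rotation through $\psi Z+\psi_0$, as in the solutions of Rajagopal and Wineman.

Our aim is to remove the restriction that $A$ be constant. In Section 3 we answer their question (Theorem 1). In Section 4 we determine exactly which materials retain the reduction to ordinary differential equations when $A$ is arbitrary (Theorem 2). The three strain energies that emerge are known in other contexts, but we know of no earlier characterization of this kind. In Section 5 we solve the problem of a heavy slab bonded to two twisted plates, with no assumption of small strain (Theorem 3).

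## 2. Governing equations

Let $\mathbf F$ be the deformation gradient, $J=\det\mathbf F$, $\mathbf B=\mathbf F\mathbf F^T$ and $\mathbf C=\mathbf F^T\mathbf F$. The strain energy $W(I_1,I_2,I_3)$ depends on the principal invariants of $\mathbf B$, and $W_j=\partial W/\partial I_j$. With $\mathbf P=\partial W/\partial\mathbf F$, equilibrium requires

$$
\operatorname{Div}\mathbf P+\mathbf f=\mathbf 0, \tag{2}
$$

where the constant vector $\mathbf f=(f,f_3)$, $f\in\mathbb R^2$, is the weight per unit reference volume. We call gravity *oblique* if $f\neq0$, and *normal* if $f=0\neq f_3$. The slab is $0\le Z\le1$, with $X$ in a plane domain. If it has a lateral boundary, we suppose the necessary tractions to be supplied there.

For (1), put $v=A'X+b'$, $\lambda=h'$ and $\delta=\det A$, and let $E$ be the plane rotation through $\pi/2$. Then

$$
\mathbf F=\begin{bmatrix}A&v\\0&\lambda\end{bmatrix},\qquad
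\begin{aligned}
I_1&=|A|^2+|v|^2+\lambda^2,\\
I_2&=\delta^2+\lambda^2|A|^2+|A^TEv|^2,\qquad I_3=\delta^2\lambda^2,
\end{aligned}
$$

and the four blocks of $\mathbf P$ are

$$
\begin{aligned}
P_{\parallel}&=2(W_1+\lambda^2W_2)A+2\delta(W_2+\lambda^2W_3)\operatorname{cof}A+2W_2\,Ev\otimes A^TEv,\\
P_{\parallel3}&=2\left[W_1+W_2(\operatorname{cof}A)(\operatorname{cof}A)^T\right]v,\\
P_{3\parallel}&=-2\lambda\left[W_2A^T+\delta W_3(\operatorname{cof}A)^T\right]v,\\
P_{33}&=2\lambda\left(W_1+|A|^2W_2+\delta^2W_3\right).
\end{aligned}\tag{3}
$$

By the chain rule, (2) has the structure

$$
\mathbf Q(\mathbf F)\,(A''X+b'',\,h'')+\mathcal B(\mathbf F)[A']+\mathbf f=\mathbf 0. \tag{4}
$$

Here $\mathcal B$ is linear in $A'$, and the acoustic tensor $\mathbf Q$ is the Hessian of $W$ with respect to $(v,\lambda)$. In the reference state $\mathbf Q=\operatorname{diag}(\mu,\mu,\mu_L)$, where $\mu=2(W_1+W_2)$ is the shear modulus and $\mu_L$ the longitudinal modulus.

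## 3. Twist about a curved axis

In this section $W$, $A$, $b$ and $h$ need only be of class $C^2$. We let each plane rotate and dilate. Identifying $\mathbb R^2$ with $\mathbb C$, we write

$$
x=\alpha(Z)X+b(Z),\qquad z=h(Z),\qquad \alpha=\sqrt r\,e^{i\Omega}. \tag{5}
$$

Where $\alpha'\ne0$ we have $v=\alpha'(X-X_0)$, with $X_0=-b'/\alpha'$. We call the curve $X=X_0(Z)$ the *axis*. If $X_0$ is constant, then (5) is axisymmetric up to a translation. The non-symmetric solutions of Rajagopal and Wineman are those with $X_0'\neq0$.

With $s=|v|^2$, the energy is

$$
w(r,s,\lambda)=W(2r+s+\lambda^2,\ r^2+2r\lambda^2+rs,\ r^2\lambda^2).
$$

Define

$$
G=w_s=W_1+rW_2,\qquad M=W_2+rW_3,\qquad N=G+\lambda^2M.
$$

Then $2G$ is the secant shear modulus, and (3) becomes

$$
P_\parallel=2NA+2W_2\,Ev\otimes A^TEv,\quad P_{\parallel3}=2Gv,\quad P_{3\parallel}=-2\lambda M\bar\alpha v,\quad P_{33}=w_\lambda .
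$$

Now set

$$
\bar\alpha\alpha'=p+iL,\qquad \alpha''/\alpha'=\sigma+i\tau,\qquad c=-\alpha'X_0',
$$

so that $r'=2p$ and $L=r\Omega'$. With a dot for the scalar product of $\mathbb R^2$, we find

$$
v'=(\sigma+i\tau)v+c,\qquad s'=2\sigma s+2v\cdot c,\qquad \nabla s=2\overline{\alpha'}\,v,
$$

$$
\operatorname{div}(Ev\otimes A^TEv)=-(p+3iL)v,\qquad A^TEv\cdot\nabla s=-2sL,\qquad \operatorname{div}(\bar\alpha v)=2p .
$$

Hence (2) reads

$$
2(\mathcal E_1+i\mathcal E_2)v+2Gc+4G_s(v\cdot c)v+f=0,\qquad \mathcal E_3+2G_\lambda\,v\cdot c+f_3=0, \tag{6}
$$

where the following quantities depend on $s$ and $Z$ only:

$$
\begin{aligned}
\mathcal E_1&=\sigma(G+2sG_s)+\lambda'G_\lambda+p\,(2G_r+2N_s-W_2),\\
\mathcal E_2&=\tau G-L\,(2N_s+3W_2+2sW_{2s}),\\
\mathcal E_3&=\lambda'w_{\lambda\lambda}+2p\,w_{\lambda r}+2\sigma sG_\lambda-4\lambda p\,(sM)_s .
\end{aligned}
$$

Fix $Z$ and $s>0$, and write $v=\sqrt s\,e$, where $e$ ranges over an arc of the unit circle. Projecting the first of (6) on $ie$ and on $e$, we obtain

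$$
2\sqrt s\,\mathcal E_2+(2Gc+f)\cdot ie=0,\qquad 2\sqrt s\,\mathcal E_1+(2Gc+f+4sG_sc)\cdot e=0 .
$$

The functions $1,e_1,e_2$ are linearly independent on any arc. Therefore (6) is equivalent to

$$
2Gc+f=0,\qquad G_sc=G_\lambda c=0,\qquad \mathcal E_1=\mathcal E_2=\mathcal E_3+f_3=0. \tag{7}
$$

If $f=0$ and $G\neq0$, the first equation gives $X_0'=0$.

Now take $\alpha=e^{i(\psi Z+\psi_0)}$ with $\psi\ne0$, so that $r=1$, $p=\sigma=0$ and $L=\tau=\psi$. The last three equations of (7) become

$$
W_1-2W_2=2(N_s+sW_{2s}),\qquad \lambda'G_\lambda=0,\qquad \lambda'w_{\lambda\lambda}=-f_3. \tag{8}
$$

At $\lambda=1$, the first of these is the known restriction for pure torsion (Polignone and Horgan, 1991). If $f\neq0$, then $c\ne0$, so that $G_s=G_\lambda=0$ and $G$ is constant throughout the slab. The equation $b''-i\psi b'=c=-f/(2G)$ then gives

$$
b=b_0+b_1e^{i\psi Z}-\frac{if}{2G\psi}Z,\qquad X_0=\text{const}+\frac{f}{2G\psi^2}\,e^{-i(\psi Z+\psi_0)}. \tag{9}
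$$

We have proved the following.

**Theorem 1.** *Consider a deformation (5) along which $\alpha'\neq0$ and $G\neq0$.*

*(i) If gravity is absent or normal, equilibrium forces the axis to be straight, whatever the strain energy. In particular, for $\alpha=e^{i(\psi Z+\psi_0)}$ the only possible equilibria are torsions about a fixed axis with an axial stretch, and these are equilibria exactly when (8) holds.*

*(ii) If gravity is oblique and $\alpha=e^{i(\psi Z+\psi_0)}$, the deformation is an equilibrium if and only if (8) and $G_s=G_\lambda=0$ hold along it and $b$ is given by (9). The axis is then a helix of radius $|f|/(2|G|\psi^2)$.*

The condition $G>0$ is a Baker–Ericksen inequality, and it holds near the reference state whenever $\mu>0$.

Case (ii) does occur. For $W=c_2(2I_1+I_2)+H(J)$, with $c_2>0$ and $H$ convex, we have $G=3c_2$ and $N_s=0$. All the conditions then reduce to $8c_2\lambda+H'(\lambda)=\text{const}-f_3Z$. If we insist on a uniform axial stretch, (8) requires the weight to be parallel to the faces.

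## 4. Materials admitting the whole class

We return to an arbitrary matrix $A(Z)$ and make the following assumption.

**(H)** *$W$ is real analytic near the reference state, and $\mu>0$, $\mu_L>0$.*

Given $\mathbf f$, we say that the material *admits the class* (1) if all values of $A,A',b,b',h,h'$ at $Z=0$ close to those of the identity are taken by some equilibrium of the form (1), defined near the origin. This is equivalent to the following criterion.

**(C)** *For all $(A,\lambda)$ near $(1,1)$ and every $2\times2$ matrix $K$, the vector $(\varphi,\nu)=-\mathbf Q^{-1}(\mathcal B[K]+\mathbf f)$ has $\varphi$ affine in $v$ and $\nu$ independent of $v$.*

Indeed, under (C), equation (4) is an analytic system of ordinary differential equations in normal form for $A,b,h$. Conversely, if $K=A'(0)$ is invertible, then $v$ fills an open set as $X$ does, and (4) gives the property in (C). It extends to all small $v$ by analyticity, and to all $K$ because the expression is affine in $K$.

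For the same reason, (C) holds for a given $\mathbf f$ if and only if it holds for $\mathbf f=\mathbf 0$ and $\mathbf Q^{-1}\mathbf f$ also has the required form.

### 4.1 Three families

First consider the Hadamard materials (John, 1966),

$$
W=c_1I_1+c_2I_2+H(J). \tag{10}
$$

Put $S=c_1+c_2(\operatorname{cof}A)(\operatorname{cof}A)^T$. By (3), $P_{\parallel3}=2Sv$, the block $P_\parallel$ is at most quadratic in $v$, the block $P_{3\parallel}$ is linear in $v$, and $P_{33}$ is independent of $v$. Hence $\mathbf Q$ is block diagonal and independent of $v$, and (C) holds for every $\mathbf f$.

Next we use a theorem of Shield (1967): without body forces, the inverse of an equilibrium deformation for $W$ is an equilibrium deformation for $W^*(\mathbf F)=JW(\mathbf F^{-1})$. The class (1) is closed under inversion, and $W^*$ has the same $\mu$ and $\mu_L$ as $W$. So for $\mathbf f=\mathbf 0$, $W^*$ admits the class exactly when $W$ does. Applied to (10), this yields the family

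$$
W=\frac{c_1I_1+c_2I_2}{J}+H(J). \tag{11}
$$

Here $W=v\cdot Sv/(\delta\lambda)+w_0(A,\lambda)$ for some $w_0$. The solution of $\mathbf Q(\varphi,\nu)=-\mathbf f$ is given by

$$
\varphi=\frac{\nu}{\lambda}v-\frac{\delta\lambda}{2}S^{-1}f,\qquad w_{0\lambda\lambda}\,\nu=-f_3-\frac{f\cdot v}{\lambda}.
$$

Thus (11) admits the class if and only if $f=0$.

Finally, for constants $\kappa\neq0$, $\kappa_1$, $\kappa_0$ and $\beta\ne0,-1$, consider

$$
W=\kappa\sqrt{|\Delta|}+\kappa_1J+\kappa_0,\qquad \Delta=\det(\mathbf 1+\beta\mathbf C). \tag{12}
$$

For $\beta>0$ the first term is the area integrand of a graph, and the next computation is the usual one for the minimal surface system (Osserman, 1969).

Let $\mathbf x=(x,z)$ and $g=\mathbf 1+\beta\mathbf C$, with inverse $g^{jk}$. The Christoffel symbols of $g$ are $\beta g^{lm}\mathbf x_{,m}\cdot\mathbf x_{,jk}$, and $\mathbf 1-\beta\mathbf Fg^{-1}\mathbf F^T=(\mathbf 1+\beta\mathbf B)^{-1}$. Therefore

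$$
\operatorname{Div}\mathbf P=\kappa\beta\sqrt{|\Delta|}\,(\mathbf 1+\beta\mathbf B)^{-1}g^{jk}\mathbf x_{,jk}.
$$

For $\mathbf f=\mathbf 0$ this gives

$$
\varphi=2\beta K(1+\beta A^TA)^{-1}A^Tv,\qquad \nu=0,
$$

so (C) holds. On the other hand, since $g^{33}=\det(1+\beta A^TA)/\Delta$, the vector $\mathbf Q^{-1}\mathbf f$ equals $\sqrt{|\Delta|}\,(\mathbf 1+\beta\mathbf B)\mathbf f$ times a non-zero factor independent of $v$. Now $\Delta$ is a non-zero constant plus a non-zero quadratic form in $v$, so $\sqrt{|\Delta|}$ is not rational in $v$. Thus (12) admits the class only for $\mathbf f=\mathbf 0$.

### 4.2 Necessary conditions

We now show that there are no other materials. It suffices to assume (C) with $\mathbf f=\mathbf 0$. Rotating both configurations through $\pi$ about the $Z$-axis changes the signs of $v$ and $\varphi$ and preserves $A$, $K$ and $\lambda$. Hence $\varphi$ is linear in $v$.

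Take $A=\operatorname{diag}(a,\sqrt t)$ and $v=(v_1,0)$, and put

$$
s=v_1^2,\qquad I=a^2+s+\lambda^2,\qquad d=a\lambda .
$$

Then $t$ is an eigenvalue of $\mathbf B$, and the other two have sum $I$ and product $d^2$. In this section we write

$$
w(I,d,t)=W(I+t,\ d^2+tI,\ td^2),\qquad G=w_I=W_1+tW_2 .
$$

Derivatives with respect to $a,s,\lambda$ are understood as

$$
\partial_s=\partial_I,\qquad \partial_a=2a\partial_I+\lambda\partial_d,\qquad \partial_\lambda=2\lambda\partial_I+a\partial_d .
$$

We test (C) with three matrices $K$, noting that $\partial v/\partial X=\partial A/\partial Z=K$ and $\partial(v,\lambda)/\partial Z=(\varphi,\nu)$. By (3), to first order in $v_2$, $A_{12}$ and $A_{21}$,

$$
P_{23}=2(W_1+a^2W_2)v_2-2W_2\,(aA_{21}+\sqrt t\,A_{12})\,v_1 .
$$

For diagonal $A$ we have $P_{21}=-2aW_2v_1v_2$, and $P_{22}=2\sqrt t\,w_t$ at $v_2=0$. The second component of (2) therefore gives

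$$
(W_1+a^2W_2)\,\varphi_2=2aW_2v_1\qquad\text{when } K_{21}=1 \text{ is the only non-zero entry}, \tag{13}
$$

$$
(W_1+a^2W_2)\,\varphi_2=\sqrt t\,(W_2-2G_t)\,v_1\qquad\text{when } K_{12}=1 \text{ is the only non-zero entry}. \tag{14}
$$

When $K_{11}=1$ is the only non-zero entry, we use $P_{11}=w_a$, $P_{13}=2Gv_1$, $P_{31}=-w_dv_1$ and $P_{33}=w_\lambda$. With $\varphi_1=\sigma v_1$, the first and third components of (2) are

$$
\sigma(G+2sG_s)+\nu G_\lambda+2G_a=0, \tag{15}
$$

$$
2\sigma sG_\lambda+\nu w_{\lambda\lambda}+w_{\lambda a}-w_d-2sG_d=0. \tag{16}
$$

By (C), the quantities $\varphi_2/v_1$, $\sigma$ and $\nu$ do not depend on $s$. In particular, differentiating (16) gives

$$
2\sigma(G_\lambda+sG_{\lambda s})+\nu G_{\lambda\lambda}+G_{\lambda a}-3G_d-2sG_{ds}=0. \tag{17}
$$

By (H), an identity found on an open set of states holds throughout a neighbourhood of the reference state. We use this freely.

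Put $\Lambda=W_1+W_2$ and $\theta=W_2/\Lambda$. Equation (13) shows that $\theta$ is independent of $s$, that is,

$$
\frac{\partial\theta}{\partial I_1}+t\,\frac{\partial\theta}{\partial I_2}=0
$$

for *each* eigenvalue $t$ of $\mathbf B$. Hence $\theta$ depends on $I_3$ only. (A similar restriction on $W_2/W_1$ arises in anti-plane shear; see Knowles, 1976.) Then (14) shows that $G_t/G$ is independent of $I$, so that

$$
q=G_I/G
$$

is independent of $t$. We may regard it as a symmetric function $q(t_1,t_2)$ of the two other eigenvalues, and we write $t=t_3$.

With subscripts for derivatives in $I_1$ and $I_2$, the identity $W_{12}=W_{21}$ gives $\Lambda_1=(1-\theta)\chi$ and $\Lambda_2=\theta\chi$, where $\chi=\Lambda_1+\Lambda_2$. Consequently

$$
q(t_1,t_2)=(W_1+t_3W_2)\,\chi/\Lambda^2, \tag{18}
$$

and $\chi/\Lambda^2$ is symmetric in $t_1,t_2,t_3$.

Suppose that $q\not\equiv0$ and $W_1\not\equiv0$, and put $\beta(I_3)=W_2/W_1$. By (18),

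$$
\frac{q(t_1,t_2)}{q(t_1,t_3)}=\frac{1+\beta t_3}{1+\beta t_2}. \tag{19}
$$

Take logarithms and apply $t_2t_3\,\partial^2/\partial t_2\partial t_3$. The left side vanishes. With $D=I_3\,d/dI_3$, we find that

$$
\frac{t\left[(D^2\beta+D\beta)(1+\beta t)-t\,D\beta\,(D\beta+\beta)\right]}{(1+\beta t)^2}
$$

takes the same value at $t=t_2$ and at $t=t_3$. Since $t_2,t_3,I_3$ are independent, this rational function of $t$ is constant. It vanishes at $t=0$, so it vanishes identically, and $D\beta\,(D\beta+\beta)=0$. Thus $\beta$ is constant, or $\beta=\beta_0/I_3$ with $\beta_0$ constant.

If $\beta$ is constant, (19) shows that the symmetric function $(1+\beta t_1)(1+\beta t_2)q$ is independent of $t_2$, and hence constant. In the same way $q/(1+\beta_0/d^2)$ is constant if $\beta=\beta_0/I_3$, and $d^2q$ is constant if $W_1\equiv0$. Only three cases remain:

- **(a)** $q\equiv0$;
- **(b)** $q=k_1+k_2/d^2$, with constants $k_1,k_2$ not both zero;
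- **(c)** $q=m\beta/R$, where $R=1+\beta I+\beta^2d^2$, and $m$ and $\beta=W_2/W_1$ are non-zero constants.

### 4.3 The three cases

**Case (a).** Here $\chi=0$, so $W=c_1(J)I_1+c_2(J)I_2+H(J)$ and $w=G(d,t)I+w_0(d,t)$. Put $\eta=a(a\nu+\lambda)$. Equation (15) and the coefficient of $s$ in (16) give

$$
a\sigma G+(\eta+d)G_d=0,\qquad \eta G_{dd}+2(a\sigma-1)G_d=0. \tag{20}
$$

With the help of the second of these, the rest of (16) becomes

$$
\frac{2(\eta-d)(G+2dG_d)}{a^2}+2\Big(a^2+\frac{d^2}{a^2}\Big)(2-a\sigma)G_d+\eta\,w_{0dd}=0. \tag{21}
$$

Eliminating $\sigma$ from (20), we obtain

$$
\eta\,(GG_{dd}-2G_d^2)=2G_d(G+dG_d).
$$

Suppose that the right side is non-zero on an open set. There $\eta$ and $a\sigma$ depend on $(d,t)$ only. Varying $a$ at fixed $(d,t)$ in (21) gives $a\sigma=2$ and $(\eta-d)(G+2dG_d)=0$. By (20), $(\eta+d)G_d=-2G$, so $\eta=d$ would give $G+dG_d=0$, which is excluded.

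Hence $G$ is proportional to $d^{-1/2}$ and $\eta=3d$. But then the left side of the second equation of (20) equals $5G/(4d)\neq0$, a contradiction.

It follows that $G_d\equiv0$ or $(dG)_d\equiv0$. Since $G=c_1(J)+tc_2(J)$ and $J=d\sqrt t$, either $c_1,c_2$ are constant or $Jc_1,Jc_2$ are constant. These are the materials (10) and (11).

**Case (b).** Here $G=G_0(d,t)e^{qI}$. After division by $G$, equations (15) and (17) are polynomial in $s$, of degrees at most one and two. With $\eta$ as above, their top coefficients give

$$
2a\sigma q+(\eta+d)q_d=0,\qquad q_d\left[2(a\sigma-1)q+\eta q_d\right]=0 .
$$

Hence $q_d(dq_d+2q)=0$, which means $k_1k_2=0$.

Let $q=k_1\ne0$. Then $\sigma=0$, and the coefficient of $s$ in (17) gives $G_d=0$. Now (15) gives $\nu=-2a/\lambda$, and (17) reduces to $(a/\lambda)\,q\,(1+\lambda^2q)=0$. This cannot hold on an interval of $\lambda$.

Let $q=k_2/d^2$. For Shield's energy $W^*$ we have $G^*(I,d,t)=(\sqrt t/d)\,G(I/d^2,1/d,1/t)$, so that $q^*=k_2$. We have just excluded this. Case (b) is therefore empty.

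**Case (c).** Since $\Delta=(1+\beta t)R$, the quantity $W_1|\Delta|^{-m}$ has zero derivative in $I$ for each choice of the eigenvalue $t$. It is therefore a function $\Lambda_0(J)$. Thus $G=G_0(d,t)|R|^m$, and

$$
\xi=d\,\partial_d\ln|G_0|=J\Lambda_0'/\Lambda_0
$$

depends on $J$ alone.

Write $n=1+2m$ and $R=R_0+\beta s$, where $R_0=(1+\beta a^2)(1+\beta\lambda^2)$. After division by $G$, equations (15) and (17) are polynomial in $1/R$. The two coefficients of (15) give

$$
n\,a\sigma+(a\nu/\lambda+2)\,\xi=0,\qquad 2\sigma R_0=\nu R_\lambda+2R_a .
$$

Using $R_{\lambda a}=2R_d=4\beta^2d$, the coefficient of $1/R$ in (17) gives

$$
2m\sigma R_\lambda+\nu R_{\lambda\lambda}+(1-2m)R_d+\frac{\xi}{d}\left[2R_0(1-a\sigma)+(2a\nu+\lambda)R_\lambda+aR_a\right]=0 .
$$

Now put

$$
\omega=\frac{a\nu}{\lambda},\qquad y_1=\frac{\beta\lambda^2}{1+\beta\lambda^2},\qquad y_2=\frac{\beta a^2}{1+\beta a^2}.
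$$

The second of these three equations is $a\sigma=\omega y_1+2y_2$. The first, and the third multiplied by $d/(2R_0)$, become

$$
\begin{aligned}
&\omega(ny_1+\xi)+2(ny_2+\xi)=0,\\
&\omega y_1\left[1+\xi+(n-1)y_1\right]+ny_1y_2+\xi(1+y_1-y_2)=0 .
\end{aligned}\tag{22}
$$

Eliminating $\omega$, we obtain

$$
2y_1(ny_2+\xi)\left[1+\xi+(n-1)y_1\right]=(ny_1+\xi)\left[ny_1y_2+\xi(1+y_1-y_2)\right].
$$

Because $t$ is free, $y_1$, $y_2$ and $J$ vary independently. So for each $J$ this is a polynomial identity in $y_1,y_2$. Setting $y_1=0$ gives $\xi=0$. The coefficient of $y_1y_2$ then gives $n=0$, and (22) gives $\nu=0$.

Thus $m=-1/2$, $\Lambda_0$ is constant, and $W=\kappa\sqrt{|\Delta|}+H(J)$. By Section 4.1, the first term satisfies (16) on its own with these values of $\sigma$ and $\nu$. The second contributes $d\,t\,H''(J)$ to (16). Hence $H''=0$, and we arrive at (12).

Together with Section 4.1, this proves our main result.

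**Theorem 2.** *A compressible isotropic hyperelastic material satisfying (H) admits the class (1)*

- *under oblique gravity, if and only if $W$ has the form (10);*
- *under normal gravity, if and only if $W$ has the form (10) or (11);*
- *without gravity, if and only if $W$ has the form (10), (11) or (12).*

These forms hold near the reference state, and by continuation on any connected set containing it on which $W$ is analytic.

For (12) we have $\mu_L=\mu$, so the bulk modulus of a stress-free reference state is $-\mu/3$. Among materials with a positive bulk modulus, only (10) and (11) remain.

## 5. A heavy Hadamard slab between twisted plates

Consider (10) with $c_1>0$ and $k=c_2/c_1\ge0$. We take $H$ convex and of class $C^3$, with $H'(J)\to-\infty$ as $J\to0$, and we take $f_3\le0$.

The lower face is fixed. The upper face is bonded to a plate which is turned through a total angle $\Theta\neq0$ and placed at height $\ell>0$. We seek solutions of the form (5) with

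$$
r(0)=r(1)=1,\quad \Omega(0)=0,\quad \Omega(1)=\Theta,\quad b(0)=0,\quad h(0)=0,\quad h(1)=\ell, \tag{23}
$$

where $\Omega$ is continuous. By reflection we may take $\Theta>0$.

Here $G=c_1(1+kr)$ and $N_s=0$. Writing $J=r\lambda$, we find that (7) reduces to

$$
(1+kr)\sigma=-kp,\qquad (1+kr)\tau=3kL, \tag{24}
$$

$$
X_0'=\frac{f}{2G\alpha'},\qquad \left[\frac{2(c_1+2c_2r)}{r}+rH''(J)\right]J'=\frac{2G\,r'}{r^2}\,J-f_3 . \tag{25}
$$

The equations (24) for $\alpha$ involve neither the weight nor $H$.

### 5.1 The twist

The first of (24) says that $(1+kr)|\alpha'|^2$ is constant on any interval where $\alpha'\ne0$. Since $\Theta\neq0$, it follows that $\alpha'$ never vanishes. Also $L'=p\tau+L\sigma=kr'L/(1+kr)$, so $L/(1+kr)$ is constant and $\Omega'>0$.

If $k=0$, then $\alpha=1+(e^{i\Theta}-1)Z$, which meets (23) with $r>0$ exactly when $\Theta<\pi$.

Let $k>0$. We use $\Omega$ as the independent variable, with an overdot for $d/d\Omega$, and put

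$$
y=\ln r,\qquad u=\frac{1-2kr}{1+kr}\in(-2,1),\qquad \Phi=\frac{27kr}{(1+kr)^3}=4-u^2(3+u).
$$

Note that $d\ln\Phi/dy=u$. Since $\alpha'=\alpha\Omega'(\dot y/2+i)$ and $\tau=(\arg\alpha')'$, the second of (24) becomes

$$
\ddot y=2u\,(1+\dot y^2/4),\qquad\text{whence}\qquad 1+\dot y^2/4=\Phi/\gamma, \tag{26}
$$

with a constant $\gamma\in(0,4]$. Conversely, any arc of a solution of (26) solves (24) once it is parametrized by $Z\in[0,1]$ so that $(1+kr)|\alpha'|^2$ is constant.

The function $\Phi$ has its only critical point, a maximum, at $r=1/(2k)$, and it tends to zero as $r\to0$ and $r\to\infty$. So either $r\equiv1/(2k)$, or $r$ oscillates periodically between the two roots of $\Phi=\gamma$.

The constant solution is a torsion with uniform stretches, of the kind studied by the authors cited in Section 1. A helical equilibrium for an energy of the form (10) also appears in the recent preprint arXiv:2612.37925, on non-uniqueness.

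To integrate the other solutions, define

$$
U(u)=u\sqrt{(3+u)/\Phi},\qquad\text{so that}\qquad U^2=4/\Phi-1 .
$$

This is an increasing bijection of $(-2,1)$ onto $\mathbb R$. Differentiation gives $\dot U=-2\dot y/\sqrt{\Phi(3+u)}$, and (26) becomes

$$
(3+u)\,\dot U^2=4(U_*^2-U^2),\qquad U_*^2=4/\gamma-1 .
$$

The solution is therefore given by the quadratures

$$
U(u)=U_*\sin\vartheta,\qquad d\Omega=\tfrac12\sqrt{3+u}\;d\vartheta,\qquad dZ\propto\frac{r\,d\Omega}{1+kr}. \tag{27}
$$

Let $U_0$ be the value of $U$ at $r=1$. It has the sign of $1-2k$. The conditions (23) on $\alpha$ ask for $U_*>0$ and $\vartheta_0<\vartheta_1$ such that

$$
U_*\sin\vartheta_0=U_*\sin\vartheta_1=U_0,\qquad \Theta=\tfrac12\int_{\vartheta_0}^{\vartheta_1}\sqrt{3+u}\;d\vartheta . \tag{28}
$$

*Suppose that $0<k<1/2$.* For an integer $n\ge1$, take

$$
\vartheta_0\in(0,\pi),\qquad \vartheta_1=(2n+1)\pi-\vartheta_0,\qquad U_*=U_0/\sin\vartheta_0 .
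$$

Then $\Theta$ is continuous in $\vartheta_0$. At either end of the range $U_*\to\infty$, so $\frac12\sqrt{3+u}$ tends to $1$ where $\sin\vartheta>0$ and to $\frac12$ where $\sin\vartheta<0$. By bounded convergence,

$$
\Theta\to(3n/2+1)\pi\quad\text{as }\vartheta_0\to0,\qquad \Theta\to(3n/2-1)\pi\quad\text{as }\vartheta_0\to\pi .
$$

Every intermediate value is attained. For $n=0$ and $\vartheta_0\in(0,\pi/2)$, the same argument gives every $\Theta\in(0,\pi)$. The intervals $(0,\pi)$, $(\pi/2,5\pi/2)$, $(2\pi,4\pi),\dots$ cover the positive axis.

*Suppose that $k=1/2$.* Then $\alpha=e^{i\Theta Z}$ is a solution for every $\Theta$.

*Suppose that $k>1/2$.* Then $U_0<0$ and $r$ is not constant, and there are two possibilities.

- The interval $[\vartheta_0,\vartheta_1]$ lies inside a half-period on which $u<0$. Then (28) gives $\Theta<\sqrt3\,\pi/2$.
- It contains a whole half-period on which $u>0$. Then (28) gives $\Theta>\sqrt3\,\pi/2$.

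The angle $\sqrt3\,\pi/2$ is therefore never attained.

### 5.2 The shear and the axial stretch

Once $\alpha$ is known, the first of (25) and $b'=-\alpha'X_0$ give $b$ by quadratures. The constant $X_0(0)$ is free and contributes $(1-e^{i\Theta})X_0(0)$ to $b(1)$. So any translation of the upper plate can be prescribed when $e^{i\Theta}\ne1$.

In the second of (25), $r$ is smooth and positive on $[0,1]$, $H''\ge0$ and $f_3\le0$. Hence, for some constant $C$,

$$
J'\ge-CJ,\qquad |J'|+|H''(J)J'|\le C(1+J).
$$

Each initial value $J(0)>0$ thus gives a positive solution on $[0,1]$. The height $h(1)=\int_0^1(J/r)\,dZ$ is continuous and strictly increasing in $J(0)$, and it tends to infinity with $J(0)$.

For $J(0)\le1$ the solutions are uniformly bounded, so $H'(J(Z))\le H'(J(0))+C_1$ for a constant $C_1$. As $J(0)\to0$, the right side tends to $-\infty$, and so $J\to0$ uniformly. Therefore exactly one value of $J(0)$ gives $h(1)=\ell$.

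The resulting deformation is injective, because $h'>0$ and $\alpha\ne0$. We have proved the following.

**Theorem 3.** *For the Hadamard slab of this section, with any weight such that $f_3\le0$ and any $\ell>0$, problem (23) has a solution of the form (5) for every $\Theta\neq0$ if and only if*

$$
0<2c_2\le c_1 .
$$

*If $c_2=0$, it has one exactly when $|\Theta|<\pi$. If $2c_2>c_1$, it has none for $|\Theta|=\sqrt3\,\pi/2$. Whenever a solution exists and $e^{i\Theta}\ne1$, the translation $b(1)$ may also be prescribed.*

## 6. Concluding remarks

The non-symmetric twists of an incompressible slab rely on the pressure, which can balance the force produced by a bending of the axis. In a compressible slab that force is the term $2Gc$ in (7), and only a tangential body force can balance it. This is why the question of Destrade and Saccomandi has a negative answer for a level slab and a positive one for an inclined slab.

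Allowing $A$ to vary also turns a reduction valid for all materials into one that singles out three families. Gravity then separates them, removing the area-type energy when it is normal and the inverse Hadamard energy as well when it is oblique. For Hadamard materials the twist decouples from the weight and from the volumetric response, so the attainable angles depend on $c_2/c_1$ alone. Without gravity, the inverses of these solutions are exact twists for the materials (11).

Theorem 2 concerns the class as a whole, and other materials may support isolated members of it, as pure torsion shows. The non-existence statements of Theorem 3 concern the class (5) only, and we have not examined stability.

This leaves a question. When $2c_2>c_1$ and the plates are turned through an angle that (5) cannot reach, is there an equilibrium in which the planes of the slab warp?
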